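\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Ssf}{\mathsf{S}}
\newcommand{\Ksf}{\mathsf{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The first particle of the facilitated exclusion process by residue calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

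\begin{document}

\begin{abstract}
Baik, Barraquand, Corwin and Suidan showed that the first particle of the Facilitated TASEP with step initial condition has GSE Tracy--Widom fluctuations. We give a short, self-contained proof. We solve a triangular system of differential equations by a contour integral and evaluate it by residues. This expresses the law of the first particle as a series built from one scalar function, and the limit follows by dominated convergence. The same computation gives the GOE and Gaussian limits that occur when the first particle is slowed down.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Limit theorems for growth models in a half-space are usually proved in two stages. The model is first embedded in a Pfaffian point process or a random matrix ensemble, and the edge of that larger object is then analyzed. The purpose of this paper is to show that, for the first particle of the facilitated exclusion process, one can compute directly from the jump rates, using residues and partial fractions.

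\subsection{The Facilitated TASEP}
In the Facilitated TASEP, or FTASEP \cite{BM09,GKR10}, each site of $\Z$ holds at most one particle. A particle moves one step to the right at rate $1$ whenever its left neighbouring site is occupied and its right neighbouring site is empty. We write $x_1(t)>x_2(t)>\cdots$ for the positions, and we always start from the step initial condition $x_j(0)=-j$. In FTASEP($\alpha$), where $\alpha>0$, the rate of the first particle is changed from $1$ to $\alpha$.

The case $\alpha=1$ of the following statement is the main theorem of \cite{BBCSa}, namely Theorem 1.1 there.

\begin{theorem}\label{thm:GSE}
For FTASEP($\alpha$) with $\alpha>1/2$, and for every $x\in\R$,
\[
\PP\left(\frac{x_1(t)-t/4}{2^{-4/3}t^{1/3}}\geq x\right)\xrightarrow[t\to\infty]{}F_{\rm GSE}(-x).
\]
\end{theorem}

With little extra work we also obtain the other two cases of \cite[Theorem 1.3]{BBCSa}. We do not revisit the bulk and multipoint theorems of that paper.

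\begin{theorem}\label{thm:other}
Consider FTASEP($\alpha$) and let $x\in\R$.
\begin{enumerate}
\item If $\alpha=1/2$, the limit in Theorem \ref{thm:GSE} holds with $F_{\rm GOE}$ in place of $F_{\rm GSE}$.
\item If $\alpha<1/2$, then
\[
\PP\left(\frac{x_1(t)-\alpha(1-\alpha)t}{\varsigma t^{1/2}}\geq x\right)\xrightarrow[t\to\infty]{}G(-x),
\]
where $G$ is the standard normal distribution function and $\varsigma=\sqrt{\alpha(1-\alpha)(1-2\alpha)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant printed in \cite[Theorem 1.3(3)]{BBCSa} is $(1-2\alpha)/\sqrt{\alpha(1-\alpha)}$. The difference comes from a slip in Section 3.2.2 there, where a variance is used as a standard deviation.
\end{remark}

Theorem \ref{thm:GSE} is read off from an exact formula (Proposition \ref{prop:series}). For $\alpha>1/2$ and $a=\alpha-1/2$,
\[
\PP\big(x_1(t)\geq n-1\big)=\sum_{k\text{ even}}\frac1{k!}\int\cdots\int\prod_{i<j}\left(\frac{z_i-z_j}{z_i+z_j}\right)^2\prod_{i=1}^k\frac{a+z_i}{a-z_i}\left(\frac{1+2z_i}{1-2z_i}\right)^ne^{-tz_i}\frac{\dd z_i}{4\pi\I z_i}.
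\]
The product over $i<j$ is scale invariant and has modulus at most $1$ on the contours. Hence only a function of one variable needs to be estimated.

\subsection{Earlier proofs and related work}
The proof in \cite{BBCSa} maps FTASEP to TASEP on a half-line, then to last passage percolation in a half-quadrant, and applies \cite[Theorem 1.4]{BBCSb}. That theorem rests on Pfaffian Schur processes, a limit from geometric to exponential weights, and the analysis of a matrix kernel which diverges in the GSE regime. The phase transition itself was discovered by Baik and Rains \cite{BR01a,BR01b}, using the RSK correspondence and Riemann--Hilbert asymptotics. For $\alpha=1$ there is a shorter chain of citations. The passage time is the top eigenvalue of a Laguerre symplectic ensemble, by RSK and a Littlewood identity \cite{BR01a,Bai02}, and one can then apply an edge limit theorem for that ensemble \cite{RRV11}. More general results have been obtained through the six-vertex model \cite{He23} and by checking the Kolmogorov equation for a Fredholm Pfaffian \cite{Zha24}.

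We use none of these results. Apart from the identification of the limit laws in Section \ref{sec:def}, our argument contains no determinant, Pfaffian, symmetric function or point process. Several of its steps do have close relatives.
\begin{itemize}
\item The mapping to half-line TASEP is that of \cite[Section 3.1]{BBCSa}.
\item Solving a closed system of equations by a Bethe ansatz contour integral follows \cite{Sch97,BCS14}, and \cite{BC24} on the half-line. The closest work is \cite{GGMW25,GMRW25}, on transition probabilities. Our Proposition \ref{prop:integral} is a cumulative analogue of the half-line TASEP formula of \cite{GMRW25}, which has the same interaction factor and also uses large contours.
\item The sum over sign changes \eqref{eq:signs} is a continuous analogue of the bounded Littlewood identities \cite[I.5, Example 16]{Mac95}, \cite{Oka98}. Their link with symmetrized last passage percolation, including the symmetric role of the boundary parameter, is developed in \cite{BR01a,BZ19}.
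\item The series in Lemma \ref{lem:TW} are expansions of the determinantal formulas of \cite{FS05}. Schur's Pfaffian identity is used in a similar way in \cite{OQR17}.
\end{itemize}
Our contribution is the direct route from the dynamics to the series, and in particular the induction in Lemma \ref{lem:signs}.

\subsection*{Outline of the paper}
Section \ref{sec:def} rewrites the Tracy--Widom laws as series. Section \ref{sec:integral} derives a contour integral from the dynamics, and Section \ref{sec:series} turns it into a series of the same shape. Limits are taken in Section \ref{sec:asymptotics}. The proof of Theorem \ref{thm:GSE} is complete at the end of Section \ref{sec:GSE}.

\section{Definitions of distribution functions}\label{sec:def}

\begin{definition}
For $r>0$, let $\Gamma_r$ be the boundary of $D_r=\{z:\Re z\geq r,\ |\Im z|\leq\Re z\}$, oriented upwards. It consists of a vertical segment and two rays with arguments $\pm\pi/4$. For a function $\varphi$ on $\Gamma_r$, set $\Ssf_0[\varphi]=1$ and
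\[
\Ssf_k[\varphi]=\frac1{k!}\int_{\Gamma_r^k}P(z)^2\prod_{i=1}^k\varphi(z_i)\frac{\dd z_i}{4\pi\I z_i},\qquad\text{where}\quad P(z)=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}.
\]
\end{definition}

If $z,w\in D_r$, then $\Re(z\bar w)\geq0$, that is, $|z-w|\leq|z+w|$. Thus $|P|\leq1$ on $D_r^k$, and
\begin{equation}\label{eq:bound}
|\Ssf_k[\varphi]|\leq\frac{\|\varphi\|^k}{k!},\qquad\text{where}\quad\|\varphi\|=\int_{\Gamma_r}|\varphi(z)|\frac{|\dd z|}{|z|}.
\end{equation}

Let $A_s(z)=e^{z^3/3-sz}$. We use the definition of the GSE law from \cite[Definition 2.7]{BBCSa}:
\begin{equation}\label{eq:defGSE}
F_{\rm GSE}(s)=\Pf(J-\Ksf)_{L^2(s,\infty)}=\sum_{k\geq0}\frac{(-1)^k}{k!}\int_{(s,\infty)^k}\Pf\big[\Ksf(y_i,y_j)\big]_{i,j=1}^k\,\dd y,
\end{equation}
where $\Ksf$ is the skew-symmetric $2\times2$ matrix kernel with entries
\[
\Ksf_{lm}(y,y')=\int_{\Gamma_1}\frac{\dd z}{2\pi\I}\int_{\Gamma_1}\frac{\dd w}{2\pi\I}\,\frac{z-w}{4(z+w)}\,\frac{A_y(z)A_{y'}(w)}{z^{2-l}w^{2-m}},\qquad l,m\in\{1,2\}.
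\]
The contours in \cite{BBCSa} are rays leaving $1$ at angles $\pm\pi/3$, and they deform to $\Gamma_1$ by Cauchy's theorem. For the GOE law, needed only in Theorem \ref{thm:other}(1), we use the formula of Ferrari and Spohn \cite{FS05}:
\[
F_{\rm GOE}(s)=\det(I-B_s)_{L^2(0,\infty)},\qquad B_s(y,y')=\Ai(y+y'+s).
\]

\begin{lemma}\label{lem:TW}
With the contour $\Gamma_1$, we have
\[
F_{\rm GSE}(s)=\sum_{k\text{ even}}\Ssf_k[A_s],\qquad F_{\rm GOE}(s)=\sum_{k\geq0}(-1)^k\Ssf_k[A_s].
\]
\end{lemma}

\begin{proof}
All integrals below converge absolutely. Schur's identity \cite[III.8]{Mac95} states that $\Pf\big[\frac{z_i-z_j}{z_i+z_j}\big]_{i,j=1}^{2k}=P(z)$. Each monomial of a Pfaffian uses each index once, so
\[
\Pf\big[\Ksf(y_i,y_j)\big]_{i,j=1}^k=\int_{\Gamma_1^{2k}}P(z)\prod_{j=1}^k\frac{A_{y_j}(z_{2j-1})A_{y_j}(z_{2j})}{4z_{2j-1}}\prod_{i=1}^{2k}\frac{\dd z_i}{2\pi\I}.
\]
We integrate over each $y_j$ using
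\[
\int_s^\infty\frac{A_y(z)A_y(w)}{4z}\,\dd y=\frac{A_s(z)}{2z}\,\frac{A_s(w)}{2w}\cdot\frac12\left(1-\frac{z-w}{z+w}\right).
\]
The $1$ in the parentheses contributes nothing, because $P$ is antisymmetric. The $k$th term of \eqref{eq:defGSE} is therefore
\[
\frac1{2^kk!}\int_{\Gamma_1^{2k}}P(z)\prod_{j=1}^k\frac{z_{2j-1}-z_{2j}}{z_{2j-1}+z_{2j}}\prod_{i=1}^{2k}A_s(z_i)\frac{\dd z_i}{4\pi\I z_i}.
\]
Averaging over permutations of the variables replaces the product over $j$ by $\frac{2^kk!}{(2k)!}P(z)$, again by Schur's identity. This gives $\Ssf_{2k}[A_s]$.

For the GOE law, insert $\Ai(y)=\int_{\Gamma_1}A_y(z)\frac{\dd z}{2\pi\I}$ in each row of $\det[B_s(y_i,y_j)]_{i,j=1}^k$ and integrate over $y\in(0,\infty)^k$. This produces the Cauchy determinant $\det\big[\frac1{z_i+z_j}\big]=P(z)^2\prod_i\frac1{2z_i}$, so the $k$th term of the Fredholm series is $(-1)^k\Ssf_k[A_s]$.
\end{proof}

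\section{An integral formula for the Facilitated TASEP}\label{sec:integral}

\subsection{Mapping and evolution equation}
Let $N_j=x_j+j$ be the number of jumps made by particle $j$. This particle can jump exactly when $N_{j+1}=N_j$ and either $j=1$ or $N_{j-1}>N_j$. Hence $N_j-N_{j+1}\in\{0,1\}$ at all times. Set
\[
\Lambda_i=\#\{j:N_j\geq i\},\qquad i\geq1.
\]
Then $\Lambda$ is a strict partition, meaning that its nonzero parts are strictly decreasing. The $i$th jump of particle $j$ raises $\Lambda_i$ from $j-1$ to $j$. It is possible exactly when $\Lambda_i=j-1$ and either $i=1$ or $\Lambda_{i-1}\geq j+1$. So $\Lambda(t)$ starts from the empty partition, and each part increases by one whenever the result is a strict partition, at rate $\alpha$ if the part is zero and at rate $1$ otherwise. This is half-line TASEP. It does not explode, since its total jump rate is at most $\alpha+N_1$ and $N_1$ is dominated by a Poisson process.

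For integers $\lambda_1>\dots>\lambda_k\geq1$, define
\[
u_t(\lambda)=\PP\big(\Lambda_i(t)\geq\lambda_i\text{ for }1\leq i\leq k\big),\qquad u_t(\varnothing)=1.
\]
Since $x_1\geq n-1$ is equivalent to $\Lambda_n\geq1$,
\begin{equation}\label{eq:staircase}
\PP\big(x_1(t)\geq n-1\big)=u_t(n,n-1,\dots,1).
\end{equation}

The process never leaves the set $\{\Lambda\geq\lambda\}$. It can enter only from a state with $\Lambda\geq\lambda-e_i$ and $\Lambda_i=\lambda_i-1$, where $e_i$ is the $i$th unit vector. Such states exist only if $i=k$ or $\lambda_i>\lambda_{i+1}+1$, and in that case we call $i$ \emph{free}. In any such state the move of $\Lambda_i$ is allowed, because $i=1$ or $\Lambda_{i-1}\geq\lambda_{i-1}>\lambda_i$. Therefore, for $\lambda\neq\varnothing$,
\begin{equation}\label{eq:ODE}
\partial_tu_t(\lambda)=\sum_{i\text{ free}}\rho_i\big(u_t(\lambda-e_i)-u_t(\lambda)\big),\qquad u_0(\lambda)=0.
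\end{equation}
Here $\rho_i=\alpha$ if $\lambda_i=1$ and $\rho_i=1$ otherwise, and a zero part of $\lambda-e_i$ is deleted. By induction on $\sum_i\lambda_i$, this system has a unique solution with $u_t(\varnothing)=1$.

\subsection{Solution of the evolution equation}
Circles are positively oriented throughout.

\begin{proposition}\label{prop:integral}
Let $R_1>\dots>R_k>\alpha+1/2$. For $\lambda_1>\dots>\lambda_k\geq1$,
\begin{equation}\label{eq:integral}
u_t(\lambda)=\oint\cdots\oint\prod_{i<j}\frac{1-p_i}{p_i}\,\frac{p_i-p_j}{1-p_i-p_j}\prod_{i=1}^k\frac{\alpha(1-p_i)^{1-\lambda_i}e^{-tp_i}}{p_i(\alpha-p_i)}\,\frac{\dd p_i}{2\pi\I},
\end{equation}
where $p_i$ runs over the circle $|p_i-1/2|=R_i$.
\end{proposition}

\begin{proof}
Let $v_t(\lambda)$ denote the right-hand side, for any $\lambda\in\Z^k$, with $v_t(\varnothing)=1$. Replacing $\lambda$ by $\lambda-e_i$ multiplies the integrand by $1-p_i$. Hence
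\[
\partial_tv_t(\lambda)=\sum_{i=1}^k\big(v_t(\lambda-e_i)-v_t(\lambda)\big),
\]
where no part is deleted. To obtain \eqref{eq:ODE}, three things remain to be checked.

\smallskip
\emph{Exclusion: the $i$th term vanishes if $\lambda_i=\lambda_{i+1}+1$.} This term is \eqref{eq:integral} with an extra factor $-p_i$. As a function of $p=p_i$ and $q=p_{i+1}$, its integrand is a constant multiple of
\[
\frac{p-q}{1-p-q}\,h(p)h(q),\qquad h(p)=\frac{(1-p)^{1-\lambda_{i+1}}e^{-tp}}{p(\alpha-p)}\left(\frac{1-p}p\right)^{k-i-1}\prod_{l\neq i,i+1}\frac{p-p_l}{1-p-p_l}.
\]
By antisymmetry, exchanging the two circles changes the sign of the integral over $(p,q)$. On the other hand, $h$ is holomorphic between these circles, so the exchange crosses only the pole $p=1-q$. Up to sign, its contribution is
\[
\oint(2q-1)h(q)h(1-q)\frac{\dd q}{2\pi\I}=e^{-t}\oint\frac{2q-1}{(q(1-q))^{\lambda_{i+1}}(\alpha-q)(\alpha-1+q)}\,\frac{\dd q}{2\pi\I}.
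\]
This is zero, since the circle encloses all the poles and the integrand is $O(q^{-3})$. So the integral over $(p,q)$ equals its own negative.

\smallskip
\emph{Boundary: the $k$th term equals $\alpha\big(v_t(\lambda_1,\dots,\lambda_{k-1})-v_t(\lambda)\big)$ if $\lambda_k=1$.} The quantity $v_t(\lambda-e_k)-(1-\alpha)v_t(\lambda)$ is \eqref{eq:integral} with an extra factor $\alpha-p_k$. The only pole left inside the innermost circle is the simple pole $p_k=0$. There each factor $\frac{1-p_i}{p_i}\frac{p_i-p_k}{1-p_i-p_k}$ equals $1$, so the result is $\alpha v_t(\lambda_1,\dots,\lambda_{k-1})$, as required.

\smallskip
\emph{Initial condition: $v_0(\lambda)=0$ if $\lambda_1\geq1$.} At $t=0$ the integrand is rational in $p_1$, is $O(p_1^{-2})$, and has no pole outside the outermost circle.
\end{proof}

\section{A series formula for the first particle}\label{sec:series}

Take $\lambda_i=n+1-i$ in \eqref{eq:integral}. The powers of $1-p_i$ cancel. With $z_m=p_{n+1-m}-1/2$ and $a=\alpha-1/2$, equation \eqref{eq:staircase} becomes
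\begin{equation}\label{eq:nested}
\PP\big(x_1(t)\geq n-1\big)=\alpha^ne^{-nt/2}\oint\cdots\oint P(z)\prod_{m=1}^n\frac{e^{-tz_m}}{(a-z_m)(z_m+1/2)^m}\,\frac{\dd z_m}{2\pi\I},
\end{equation}
over large circles $|z_1|<\dots<|z_n|$. We evaluate this integral after separating the poles at $-1/2$.

For a vector $c$, let $\Delta(c)=\prod_{i<j}(c_i+c_j)$. Let $c^T$ be obtained from $c$ by changing the signs of the coordinates indexed by $T$.

\begin{lemma}\label{lem:signs}
Let $\mathbf a=(a_0,\dots,a_n)$ have real entries with distinct absolute values, and let $\max_i|a_i|<r_1<\dots<r_n$. Let $g$ be holomorphic near the disc $|z|\leq r_n$, with $g(z)g(-z)=1$. Then, integrating over the circles $|z_m|=r_m$,
\begin{equation}\label{eq:lemma}
\oint\cdots\oint P(z)\prod_{m=1}^n\frac{g(z_m)}{(a_0-z_m)\prod_{l=1}^m(z_m+a_l)}\,\frac{\dd z_m}{2\pi\I}=\prod_{l=1}^ng(-a_l)\sum_T\frac{\prod_{i\in T}g(a_i)}{\Delta(\mathbf a^T)},
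\end{equation}
where $T$ runs over the subsets of $\{0,\dots,n\}$ of even size.
\end{lemma}

\begin{proof}
We use induction on $n$, both sides being $1$ for $n=0$. Fix the outermost variable $z=z_n$. The integral over the other variables is \eqref{eq:lemma} for $n-1$, with $g(w)$ replaced by $g(w)\frac{w-z}{w+z}$. This function satisfies the same hypotheses. In the term indexed by $T\subseteq\{0,\dots,n-1\}$, the factors depending on $z$ are then
\[
\frac{g(z)}{(a_0-z)\prod_{l=1}^n(z+a_l)}\prod_{l=1}^{n-1}\frac{a_l+z}{a_l-z}\prod_{i\in T}\frac{a_i-z}{a_i+z}=\frac{g(z)}{(z+a_n)\prod_{i=0}^{n-1}(c_i-z)},
\]
where $c=(a_0,\dots,a_{n-1})^T$ and we used that $|T|$ is even. So the left side of \eqref{eq:lemma} equals
\[
\prod_{l=1}^{n-1}g(-a_l)\sum_{T\subseteq\{0,\dots,n-1\}}\frac{\prod_{i\in T}g(a_i)}{\Delta(c)}\oint\frac{g(z)}{(z+a_n)\prod_{i=0}^{n-1}(c_i-z)}\,\frac{\dd z}{2\pi\I},
\]
where $|T|$ is even. The residues at $z=-a_n$ give exactly the terms on the right of \eqref{eq:lemma} whose index set does not contain $n$.

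Now consider the residue at $z=c_j$. Let $T'=(T\triangle\{j\})\cup\{n\}$ and $d=\mathbf a^{T'}$. Thus $d_j=-c_j$, $d_n=-a_n$, and $d_i=c_i$ otherwise. Since $g(z)g(-z)=1$, the values of $g$ combine into $\prod_{l=1}^ng(-a_l)\prod_{i\in T'}g(a_i)$. The remaining factor is
\[
\frac{-1}{\Delta(c)\,(c_j+a_n)\prod_{i\neq j,n}(c_i-c_j)}=\frac1{\Delta(d_0,\dots,d_{n-1})}\cdot\frac1{(d_n+d_j)\prod_{i\neq j,n}(d_i-d_j)}.
\]
Every set $T'$ of even size containing $n$ arises once for each $j\in\{0,\dots,n-1\}$. Summed over $j$, the last fraction gives the partial fraction expansion of $\prod_{i<n}(d_n+d_i)^{-1}$. The total is $1/\Delta(d)$, which is the required coefficient.
\end{proof}

Apply the lemma with $g(z)=e^{-tz}$ and $a_0=a$, and let $a_1,\dots,a_n\to1/2$. The integral in \eqref{eq:lemma} tends to the one in \eqref{eq:nested}, while $\Delta(\mathbf a)\to\alpha^n$ and $\prod_lg(-a_l)\to e^{nt/2}$. Hence, for every $\alpha>0$,
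\begin{equation}\label{eq:signs}
\PP\big(x_1(t)\geq n-1\big)=\lim_{a_1,\dots,a_n\to1/2}\ \sum_{\substack{T\subseteq\{0,\dots,n\}\\|T|\text{ even}}}\frac{\Delta(\mathbf a)}{\Delta(\mathbf a^T)}\prod_{i\in T}e^{-ta_i}.
\end{equation}
Sums of this form are the residue expansions of the integrals $\Ssf_k$.

\begin{lemma}\label{lem:residues}
Let $\mathbf b$ be a vector of distinct real numbers $b_l>r$. Let $\psi$ be holomorphic near $D_r$ and decay exponentially in $D_r$. Then, with the contour $\Gamma_r$,
\[
\Ssf_k\Big[\psi(z)\prod_l\frac{b_l+z}{b_l-z}\Big]=\sum_{|T|=k}\frac{\Delta(\mathbf b)}{\Delta(\mathbf b^T)}\prod_{i\in T}\psi(b_i).
\]
\end{lemma}

\begin{proof}
Close each contour to the right, where $P$ is holomorphic and bounded. The pole $b_i$ contributes $\psi(b_i)\prod_{j\neq i}\frac{b_j+b_i}{b_j-b_i}$. Since $P$ vanishes when two variables coincide, the $k$ poles must be distinct, and each set $T$ of size $k$ occurs $k!$ times. Including $P^2$, a pair $\{i,j\}\subseteq T$ contributes the factor $-1$, and a pair with $i\in T$, $j\notin T$ contributes $\frac{b_j+b_i}{b_j-b_i}$. These are the factors of $\Delta(\mathbf b)/\Delta(\mathbf b^T)$.
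\end{proof}

From now on $t>0$, $n\geq1$, and
\[
\phi(z)=e^{-tz}\left(\frac{1+2z}{1-2z}\right)^n.
\]

\begin{proposition}\label{prop:series}
If $\alpha>1/2$ and $0<r<\min(a,1/2)$, then with the contour $\Gamma_r$,
\[
\PP\big(x_1(t)\geq n-1\big)=\sum_{k\text{ even}}\Ssf_k\Big[\frac{a+z}{a-z}\,\phi(z)\Big].
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:residues} to \eqref{eq:signs}, with $\mathbf b=\mathbf a$ and $\psi(z)=e^{-tz}$. Then let $a_1,\dots,a_n\to1/2$, using \eqref{eq:bound} and dominated convergence.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

\subsection{Proof of Theorem \ref{thm:GSE}}\label{sec:GSE}
Fix $x$ and let $n-1=\lceil t/4+2^{-4/3}xt^{1/3}\rceil$, so that the event in the theorem is $\{x_1(t)\geq n-1\}$. Set
\[
\epsilon=(16n)^{-1/3},\qquad s_t=\epsilon(t-4n),
\]
and note that $s_t\to-x$. We use Proposition \ref{prop:series} with $r=\epsilon$ and substitute $z=\epsilon\zeta$. This turns $\Gamma_\epsilon$ into $\Gamma_1$ and leaves $P$ and $\dd z/z$ unchanged.

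The function $f(z)=\log\frac{1+2z}{1-2z}-4z$ has derivative $16z^2/(1-4z^2)$. Therefore
\[
\phi(\epsilon\zeta)=\exp\big(nf(\epsilon\zeta)-s_t\zeta\big),\qquad nf(\epsilon\zeta)=\int_0^\zeta\frac{w^2\,\dd w}{1-4\epsilon^2w^2}.
\]
In particular $\phi(\epsilon\zeta)\to A_{-x}(\zeta)$, uniformly on bounded parts of $\Gamma_1$. Along the rays,
\begin{equation}\label{eq:rays}
\frac{\dd}{\dd y}\,n\Re f\big(\epsilon ye^{\pm\I\pi/4}\big)=-\frac{y^2}{\sqrt2}\,\frac{1+4\epsilon^2y^2}{1+16\epsilon^4y^4}\leq-\frac1{\sqrt2\,(y^{-2}+4\epsilon^2)},\qquad y>0.
\end{equation}
The right side is negative, and it is less than $-|x|-2$ once $y$ and $t$ exceed constants depending only on $x$. Hence $|\phi(\epsilon\zeta)|\leq Ce^{-|\zeta|}$ on $\Gamma_1$, uniformly for large $t$.

The factor $\frac{a+z}{a-z}=1+\frac{2z}{a-z}$ tends to $1$ for each fixed $\zeta$. It is uniformly bounded, because $z\to0$ on the vertical segment and $|a-z|\geq|z|/\sqrt2$ on the rays. By \eqref{eq:bound}, dominated convergence and Lemma \ref{lem:TW},
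\[
\PP\big(x_1(t)\geq n-1\big)\longrightarrow\sum_{k\text{ even}}\Ssf_k[A_{-x}]=F_{\rm GSE}(-x).
\]
This proves Theorem \ref{thm:GSE}.\qed

\subsection{Proof of Theorem \ref{thm:other}}
Now $-1/2<a\leq0$, so the point $a_0=a$ lies outside $D_r$ and we treat it separately in \eqref{eq:signs}. Let $\mathbf b=(a_1,\dots,a_n)$ and $U\subseteq\{1,\dots,n\}$. Then
\[
\frac{\Delta(\mathbf a)}{\Delta(\mathbf a^U)}=\frac{\Delta(\mathbf b)}{\Delta(\mathbf b^U)}\prod_{i\in U}\frac{a+a_i}{a-a_i},\qquad
\frac{\Delta(\mathbf a)}{\Delta(\mathbf a^{U\cup\{0\}})}=\frac{\Delta(\mathbf b)}{\Delta(\mathbf b^U)}\prod_{j=1}^n\frac{a_j+a}{a_j-a}\prod_{i\in U}\frac{a-a_i}{a+a_i}.
\]
Apply Lemma \ref{lem:residues} with $\psi(z)=e^{-tz}\big(\frac{a+z}{a-z}\big)^{\pm1}$ and take the limit as before. For $|a|<r<1/2$ we get
\begin{equation}\label{eq:series2}
\PP\big(x_1(t)\geq n-1\big)=\sum_{k\text{ even}}\Ssf_k\Big[\frac{a+z}{a-z}\,\phi(z)\Big]+\phi(a)\sum_{k\text{ odd}}\Ssf_k\Big[\frac{a-z}{a+z}\,\phi(z)\Big].
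\end{equation}

\subsubsection{GOE case}
For $a=0$ the right side of \eqref{eq:series2} is $\sum_k(-1)^k\Ssf_k[\phi]$. With the choices and estimates of Section \ref{sec:GSE}, it converges to $\sum_k(-1)^k\Ssf_k[A_{-x}]=F_{\rm GOE}(-x)$.

\subsubsection{Gaussian case}
Let $b=-a\in(0,1/2)$ and $\beta=\alpha(1-\alpha)=1/4-b^2$, so that $\varsigma=\sqrt{2b\beta}$. Choose
\[
n-1=\lceil\beta t+\varsigma x\sqrt t\,\rceil,\qquad\delta=\beta/\sqrt{2bn},\qquad r=b+\delta.
\]
Then $\delta(t-n/\beta)\to-x$. The function $H(z)=\log\frac{1+2z}{1-2z}-z/\beta$ has derivative $\frac1{1/4-z^2}-\frac1\beta$. Thus $H(b)<H(0)=0$, $H'(b)=0$ and $n\delta^2H''(b)=1$. Since $\phi(z)=\exp\big(nH(z)-(t-n/\beta)z\big)$, it follows that
\[
\phi(b)\to0,\qquad\frac{\phi(b+\delta\zeta)}{\phi(b)}\to e^{\zeta^2/2+x\zeta}\quad\text{locally uniformly in }\zeta.
\]

Below, $c$ and $C$ are positive constants independent of $t$. On the vertical segment $z=r+\I y$, $|y|\leq r$, the identity $\big|\frac{1+2z}{1-2z}\big|^2=1+\frac{8r}{(1-2r)^2+4y^2}$ gives
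\[
|\phi(z)|\leq\phi(r)e^{-cny^2}\leq C\phi(b)e^{-cny^2}.
\]
On the rays, $\Re f$ decreases by \eqref{eq:rays}, and $t-4n\geq cn$ because $\beta<1/4$. There we get
\[
|\phi(z)|\leq|\phi(r+\I r)|\,e^{-cn(\Re z-r)}\leq C\phi(b)e^{-cnr^2}e^{-cn(\Re z-r)}.
\]
Also $|z-b|\geq\delta$ on $\Gamma_r$, and $\delta$ is of order $n^{-1/2}$. So both functions in brackets in \eqref{eq:series2} have norm $O(\phi(b))$. As $\phi(a)=1/\phi(b)$, the bound \eqref{eq:bound} shows that the terms with $k\geq2$ sum to $O(\phi(b)^2)$, which tends to $0$.

The term $k=0$ equals $1$. In the term $k=1$, substitute $z=b+\delta\zeta$. By the same bounds, the rays are negligible and dominated convergence applies on the segment:
\[
-\int_{\Gamma_r}\frac{z+b}{2z}\,\frac{\phi(z)}{\phi(b)}\,\frac{\dd z}{2\pi\I(z-b)}\longrightarrow-\int_{1+\I\R}e^{\zeta^2/2+x\zeta}\,\frac{\dd\zeta}{2\pi\I\zeta}=-G(x).
\]
The last integral equals $G(x)$ because its derivative in $x$ is the normal density and it vanishes as $x\to-\infty$. Hence the probability tends to $1-G(x)=G(-x)$.\qed

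\end{document}
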